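# The twisted completion theorem for p-local compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárcenas and Cantarero proved that the twisted K-theory of the classifying space of a p-local finite group is a completion of its twisted representation group. We prove the corresponding theorem for every p-local compact group and every degree three twist. We deduce that the p-adic K-theory ring is Noetherian and find its dimension. We also show that a multiple of every fusion-invariant representation is realized by a map to $BU(N)^\wedge_p$. Hence every p-local compact group has a unitary embedding.

## 1. Results

Let $(S,\mathcal F,\mathcal L)$ be a p-local compact group [BLO2]. Thus $S$ is an extension of a finite p-group by its maximal torus $T\cong(\mathbb Z/p^\infty)^r$, $\mathcal F$ is a saturated fusion system over $S$, and $\mathcal L$ is a centric linking system. Put $X=|\mathcal L|^\wedge_p$. These spaces include the p-completed classifying spaces of p-local finite groups (the case $r=0$), compact Lie groups, p-compact groups and finite loop spaces, as well as exotic examples of positive rank.

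Representations are finite-dimensional and complex unless stated otherwise. A representation $V$ of $S$ is *$\mathcal F$-invariant* if $\varphi^*V\cong V|_P$ for every $\varphi\colon P\to S$ in $\mathcal F$. Let $R(\mathcal F)$ be the Grothendieck ring of these representations, let $I$ be its augmentation ideal, and put
$$\mathfrak m=(p)+I.$$

Let $A=\mathbb Z/p^n\subset U(1)$ and let $\alpha\in H^2(X;A)$, with Bockstein $\tau\in H^3(X;\mathbb Z)$. The class $\alpha$ determines a principal $BA$-fibration $\tilde X\to X$. Its pullback to $BS$ is $BG$, for a central extension
$$1\to A\to G\to S\to1.$$
Call a monomorphism $\varphi\colon Q\to G$, with $Q\le G$ finite, a *fusion map* if $\varphi$ and the inclusion induce homotopic maps $BQ\to\tilde X$. An *$\alpha$-twisted representation of $\mathcal F$* is a representation $V$ of $G$ on which $A$ acts by scalar multiplication and such that $\varphi^*V\cong V|_Q$ for every fusion map. Let ${}^\alpha R(\mathcal F)$ be their Grothendieck group.

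For finite $S$ this is the definition in [BC], by (F3) below. In general, Section 6 shows that the invariance condition is algebraic: it is invariance under central extensions of finite subsystems of $\mathcal F$.

**Theorem A.** *For every p-local compact group and every $\alpha$ as above, the following hold.*

1. *The class in ${}^\tau K^0(BS;\mathbb Z_p)$ of an $\alpha$-twisted representation of $\mathcal F$ extends uniquely to $X$. This induces an isomorphism*
$${}^\alpha R(\mathcal F)^\wedge_{\mathfrak m}\ \cong\ {}^\tau K^0(X;\mathbb Z_p),\qquad\text{and}\qquad{}^\tau K^1(X;\mathbb Z_p)=0.$$
*For trivial $A$ this is a ring isomorphism $R(\mathcal F)^\wedge_{\mathfrak m}\cong K^0(X;\mathbb Z_p)$. In general it is an isomorphism of modules over this ring.*
2. *The ring $K^0(X;\mathbb Z_p)$ is a complete Noetherian local ring of Krull dimension $r+1$, and ${}^\tau K^0(X;\mathbb Z_p)$ is a finitely generated module over it.*
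3. *Every twist of p-adic K-theory by a class in $H^3(X;\mathbb Z)$ or $H^3(X;\mathbb Z_p)$ is equivalent to such a $\tau$.*

For finite $S$, Theorem A recovers the integral $I$-adic theorem of [BC] (Remark 7). For infinite $S$, one cannot in general replace $\mathfrak m$ by $I$ (Remark 8).

The second theorem realizes multiples of the untwisted classes in finite rank.

**Theorem B.** *Let $\rho\colon S\to U(d)$ be $\mathcal F$-invariant. For some power $m$ of $p$, the map $B(\rho^{\oplus m})$ extends up to homotopy to a map $X\to BU(md)^\wedge_p$. Consequently every p-local compact group admits a unitary embedding, that is, a homotopy monomorphism $X\to BU(N)^\wedge_p$.*

### Previous results

The completion theorem is due to Atiyah [A] for finite groups and to Atiyah and Segal [AS] for compact Lie groups. Lahtinen [L] added twists. Bárcenas and Cantarero [BC] proved it for p-local finite groups. For connected p-compact groups, Jeanneret and Osse [JO] identified untwisted p-adic K-theory with the Weyl group invariants in the K-theory of the torus.

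For general p-local compact groups, González [G] proved a stable elements theorem in ordinary cohomology. Barthel, Castellana, Heard and Valenzuela [BCHV] constructed a transfer on mod p cochains and proved that mod p cohomology is Noetherian. I know of no earlier completion theorem for fusion systems of positive rank, even without twists.

Unitary embeddings were known for p-local finite groups [CCM]. They were known for p-compact groups and finite loop spaces through the classification of p-compact groups, and for systems whose centric radical orbit category has length less than three; see [CC]. The general case is raised as a problem in the introduction of [G]. The proof of Theorem B uses no classification.

### Method

González's finite approximations give a stable elements description of $K^0(X;\mathbb Z_p)$ fairly directly. The main work is to compare this inverse limit with actual representations. The argument of [BC] uses exactness of completion over a Noetherian ring, but $R(\mathbb Z/p^\infty)=\mathbb Z[\mathbb Z_p]$ is already not Noetherian. We replace that argument by two results. Proposition 4 identifies the $\mathfrak m$-adic topology. Proposition 5 shows that a p-adic limit of finite transfers takes characters to *finite* combinations of characters.

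## 2. Preliminaries

We use the following published results. Write $\operatorname{Rep}_{\mathcal F}(P,S)=\operatorname{Hom}_{\mathcal F}(P,S)/\operatorname{Inn}(S)$.

**(F1)** [BLO2, Lemmas 2.5 and 3.2, Proposition 3.3]. Each set $\operatorname{Rep}_{\mathcal F}(P,Q)$ is finite. Every $P\le S$ lies in a subgroup $P^\bullet\le S$ to which every $\mathcal F$-morphism $P\to S$ extends. The subgroups $P^\bullet$ form finitely many $S$-conjugacy classes.

**(F2)** [G, Theorem 1 and §3.1]. There are saturated subsystems $\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ of $\mathcal F$, over finite subgroups $S_i$ with union $S$, such that every $\mathcal F$-morphism between finite subgroups lies in some $\mathcal F_i$. They have linking systems nested in a common enlargement of $\mathcal L$. This gives maps of classifying spaces $X_0\to X_1\to\cdots\to X$, compatible with $BS_0\to BS_1\to\cdots\to BS$. The map $\operatorname{hocolim}X_i\to X$ is a mod p homology equivalence.

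Let $G_i\le G$ be the preimage of $S_i$, and let $\tilde X_i$ be the pullback of $\tilde X$ to $X_i$.

**(F3)** [BCGLO, Theorem 6.13; BLO1, Proposition 7.3]. The space $\tilde X_i$ is the classifying space of a saturated fusion system $\mathcal E_i$ over $G_i$, with $A$ central and $\mathcal E_i/A=\mathcal F_i$. Centrality means that every morphism on $Q$ extends to a morphism on $QA$ that is the identity on $A$. A monomorphism $Q\to G_i$ lies in $\mathcal E_i$ exactly when it and the inclusion induce homotopic maps $BQ\to\tilde X_i$.

**(F4)** [R; CCM, Theorem 4.2; A]. For a p-local finite group, restriction identifies $K^*(-;\mathbb Z_p)$ and $H^*(-;\mathbb Z_p)$ of the classifying space with the stable elements for the Sylow subgroup. For a finite p-group $H$, we have $K^0(BH;\mathbb Z_p)=R(H)\otimes\mathbb Z_p$ and $K^1(BH;\mathbb Z_p)=0$.

By (F3), the systems $\mathcal E_i$ are nested and consist of fusion maps. Let $\mathcal E$ be their union. Write $g\sim g'$ if a morphism of $\mathcal E$ takes $g$ to $g'$. A function on $G$ is *invariant* if it is constant on these equivalence classes, and a representation is invariant if its character is.

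Let $G^0$ be the maximal torus of $G$. It maps onto $T$, so the preimage of $T$ is the abelian normal subgroup
$$U=AG^0.$$
We write $P^*=\operatorname{Hom}(P,\mathbb C^\times)$, and $P[q]$ for the $q$-torsion subgroup of an abelian group $P$.

If $V$ is a representation of $\Gamma\le G$, then $\mathbb C\Gamma$ and $\mathbb CH$ have the same image in $\operatorname{End}V$ for all sufficiently large finite $H\le\Gamma$. Hence representations of $\Gamma$ are semisimple and determined by their characters. Also, finitely many distinct irreducibles remain irreducible and distinct on all sufficiently large finite subgroups. So $R(\Gamma)\otimes\mathbb Z_p$ embeds in the profinite ring
$$\widehat R(\Gamma)=\varprojlim_{H\le\Gamma\text{ finite}}R(H)\otimes\mathbb Z_p.$$

Fix a field embedding $\mathbb Q_p\subset\mathbb C$. We regard elements of $\widehat R(\Gamma)$ as class functions with values in $\mathbb Q_p(\mu_{p^\infty})\subset\mathbb C$. All limits and absolute values of such values are p-adic. Let
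$$M\subseteq R(G),\qquad\widehat M\subseteq\widehat R(G)$$
be the subrings of invariant elements. The subring $\widehat M$ is closed.

## 3. There are enough invariant representations

**Lemma 1.** *There is an integer $b$ with $|\operatorname{Rep}_{\mathcal E}(Q,G)|\le b$ for all finite $Q\le G$.*

*Proof.* By (F1), the sets $\operatorname{Rep}_{\mathcal F}(P,S)$ have bounded size. Since morphisms extend to $QA$, we may assume $A\le Q$. The fibres of
$$\operatorname{Rep}_{\mathcal E}(Q,G)\to\operatorname{Rep}_{\mathcal F}(Q/A,S)$$
have at most $|\operatorname{Hom}(Q,A)|$ elements. This number is bounded, because $Q$ is generated by $r+\log_p[G:G^0]$ elements. ∎

**Lemma 2.** *There is a finite group $W\le\operatorname{Aut}(U)$, containing the conjugations by $G$, such that two elements of $U$ are equivalent under $\sim$ exactly when they lie in the same $W$-orbit.*

*Proof.* For $p^j\ge|A|$, put $U_j=U[p^j]=A\,G^0[p^j]$ and $W_j=\operatorname{Aut}_{\mathcal E}(U_j)$. Then $|W_j|\le b[G:U]$, so $W=\varprojlim W_j$ is finite. It contains the conjugations by $G$, and $w(u)\sim u$ for $w\in W$.

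Suppose $u,u'\in U_j$ and $u\sim u'$. Write $[G:G^0]=p^e$. Choose $i$ so that $U_{j+e}\le G_i$ and $u,u'$ are conjugate in $\mathcal E_i$. Choose a conjugate $v$ with $\langle v\rangle$ fully centralized in $\mathcal E_i$. The extension axiom gives morphisms $\varphi,\varphi'\colon U_{j+e}\to G_i$ with $\varphi(u)=v=\varphi'(u')$.

Every element of $G^0[p^j]$ is a $p^e$-th power in $U_{j+e}$, so its images lie in $G^0$. Both morphisms fix $A$. They therefore restrict to elements of $W_j$, and some element of $W_j$ takes $u$ to $u'$. This holds for all large $j$, and an inverse limit of nonempty finite sets is nonempty. ∎

The next proof adapts the construction of faithful invariant representations in [CC, §3].

**Proposition 3.** *Every representation of a subgroup $P\le G$ is a summand of the restriction of an invariant representation of $G$.*

*Proof.* Let $Z$ be the set of elements of $T$ that are $\mathcal F$-conjugate to an element outside $T$. For $t\in Z$, let $D_t$ be the maximal torus of $\langle t\rangle^\bullet$. A morphism taking $t$ outside $T$ extends to $\langle t\rangle^\bullet$, and the extension takes the divisible group $D_t$ into $T$. Hence $t\notin D_t$.

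By (F1) and the finiteness of $S/T$, there are only finitely many subgroups $\langle t\rangle^\bullet\cap T$. So there are only finitely many cosets $tD_t$. For each, choose $\nu\in T^*$ that is trivial on $D_t$, with $\nu(t)$ of order $q>1$. Then $1+\nu+\dots+\nu^{q-1}$ vanishes on that coset. Let $\psi_0$ be the product of these characters, inflated to $U$. It contains the trivial character and vanishes on the $W$-stable set
$$\tilde Z=\{u\in U: u\sim g\text{ for some }g\notin U\}.$$

For $\mu\in U^*$, the character $\psi=\sum_{w\in W}(\mu\psi_0)\circ w$ contains $\mu$, is $W$-invariant, and vanishes on $\tilde Z$. The character $\operatorname{Ind}_U^G\psi$ equals $[G:U]\psi$ on $U$ and vanishes elsewhere. By Lemma 2 it is invariant.

Given an irreducible representation $V$ of $P$, choose $\mu$ extending a weight of $V|_{P\cap U}$. Frobenius reciprocity and the Mackey formula give
$$V\subseteq\operatorname{Ind}_{P\cap U}^P(\mu|_{P\cap U})\subseteq(\operatorname{Ind}_U^G\psi)|_P.\qquad∎$$

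It follows that $M$ is the Grothendieck group of invariant representations. Indeed, if $V-V'\in M$, then adding an invariant representation that contains $V'$ gives an actual invariant representation.

If $g\sim g'$ and $a\in A$, then $ag\sim ag'$. So the isotypic decomposition under $A$ preserves invariance:
$$M=\bigoplus_{\varepsilon\in A^*}M_\varepsilon,\qquad\widehat M=\bigoplus_{\varepsilon\in A^*}\widehat M_\varepsilon.$$
Here $M_\varepsilon$ is the Grothendieck group of invariant representations on which $A$ acts by $\varepsilon$. By (F2) and (F3), $M_1=R(\mathcal F)$. In particular, $R(\Gamma)$ is an $R(\mathcal F)$-algebra for every $\Gamma\le G$.

## 4. The 𝔪-adic topology

**Proposition 4.** *For every $\Gamma\le G$, the ring $R(\Gamma)$ is dense in $\widehat R(\Gamma)$, and its subspace topology is the $\mathfrak m$-adic topology.*

*Proof.* For finite $H\le\Gamma$ and $x\in R(H)$, the Adams operations give
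$$x^{|H|}\equiv\psi^{|H|}x=\dim x\pmod p.$$
So the finite ring $R(H)/p^j$ is local, and a power of $\mathfrak m$ annihilates it. Thus every neighbourhood of zero in the subspace topology contains some $\mathfrak m^kR(\Gamma)$.

Now fix $k$. We show that $\mathfrak m^kR(\Gamma)$ is open. Put $\Delta=\Gamma\cap U$, an abelian normal subgroup of finite index.

*Step 1: linear characters.* Let $\Delta\le P\le\Gamma$. The group $P^*$ is a finitely generated $\mathbb Z_p$-module. Consider its subgroup
$$N_P=\{\lambda\in P^*:\lambda-1\in\mathfrak m^kR(P)\}.$$
Galois conjugation by $a\in\mathbb Z_p^\times$ acts on representation rings, commutes with restriction, preserves $\mathfrak m$, and takes $\lambda$ to $\lambda^a$. Since $\mathbb Z_p$ is additively generated by its units, $N_P$ is a $\mathbb Z_p$-submodule.

Given $\lambda\in P^*$, the character $\nu=\lambda^{|A|}$ factors through $PA/A\le S$. By Proposition 3 for trivial $A$, it is a summand of $V|_P$ for an $\mathcal F$-invariant representation $V$, say of dimension $d$. The polynomial
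$$\sum_{i=0}^d(-1)^i(\Lambda^iV)\,z^{d-i}\in R(\mathcal F)[z]$$
vanishes at $\nu$ and is congruent to $(z-1)^d$ modulo $I$. Hence $(\nu-1)^d\in IR(P)$.

Both $p$ and $\nu-1$ are therefore nilpotent in $R(P)/\mathfrak m^kR(P)$, so $\nu$ has finite p-power order there. Thus $P^*/N_P$ is a finitely generated torsion $\mathbb Z_p$-module, and $N_P\supseteq p^cP^*$ for some $c$.

The subgroup $p^cP^*$ is the annihilator of the finite group $P^{\rm ab}[p^c]$, and there are finitely many $P$. Consequently every sufficiently large finite $H\le\Gamma$ satisfies $\Gamma=\Delta H$ and
$$\lambda\in P^*,\quad\lambda|_{P\cap H}=1\quad\Longrightarrow\quad\lambda-1\in\mathfrak m^kR(P)\tag{1}$$
for all $\Delta\le P\le\Gamma$. Fix such an $H$. Note that $\Delta\cap H$ is normal in $\Gamma$.

*Step 2: rounding weights.* We construct a locally constant $\Gamma$-equivariant map $\kappa\colon\Delta^*\to\Delta^*$ such that $\kappa(\mu)$ agrees with $\mu$ on $\Delta\cap H$.

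Given $\mu$, choose $j$ so that $\Delta[p^j]$ contains $\Delta\cap H$ and distinguishes the finitely many conjugates of $\mu$. Let $O_\mu$ be the set of characters that agree on $\Delta[p^j]$ with some conjugate of $\mu$. This set is open, closed and $\Gamma$-stable. Sending each of its elements to that unique conjugate is equivariant. Finitely many sets $O_\mu$ cover the compact space $\Delta^*$. Order them, and define $\kappa$ at each point using the first set that contains it.

The value $\kappa(\mu)$ depends only on the restriction of $\mu$ to some $\Delta'=\Delta[p^{j}]\supseteq\Delta\cap H$. Put $H'=\Delta'H$, a finite group.

*Step 3: rounding representations.* Let $V$ be a representation of $H'$. Keep the action of $H$, and let $\Delta$ act by $\kappa(\mu)$ on the weight space of $\Delta'$ with weight $\mu|_{\Delta'}$. By equivariance this defines a representation of $\Delta\rtimes H$. The two actions of $\Delta\cap H$ agree, so it descends to $\Gamma$. We obtain an additive map
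$$\sigma\colon R(H')\to R(\Gamma),\qquad\sigma(x)|_H=x|_H.\tag{2}$$

We claim that
$$\sigma(x|_{H'})-x\in\mathfrak m^kR(\Gamma)\qquad\text{for all }x\in R(\Gamma).\tag{3}$$
It suffices to treat an irreducible $V$. By Clifford theory, $V=\operatorname{Ind}_P^\Gamma V_\mu$, where $V_\mu$ is a weight space of $\Delta$ and $P=\Delta(P\cap H)$ is the stabilizer of $\mu$.

The new action of $\Gamma$ permutes the original weight spaces just as the old action does. For $u\in\Delta$ and $h\in P\cap H$, the new action of $uh$ on $V_\mu$ is the old action multiplied by
$$\lambda(uh)=\kappa(\mu)(u)\,\mu(u)^{-1}.$$
Being the ratio of two actions, $\lambda$ is a well-defined linear character of $P$. It is trivial on $P\cap H$. By (1) and the projection formula,
$$\sigma(V|_{H'})-V=\operatorname{Ind}_P^\Gamma\big((\lambda-1)V_\mu\big)\in\mathfrak m^kR(\Gamma).$$
This proves (3).

By (3), if $x|_{H'}\in p^kR(H')$ then $x\in\mathfrak m^kR(\Gamma)$. So this ideal is open.

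Finally, given $y\in\widehat R(\Gamma)$ and $l\ge1$, choose $x\in R(H')$ congruent to $y|_{H'}$ modulo $p^l$. By (2), $\sigma(x)$ and $y$ agree in $R(H)/p^l$. Since $H$ and $l$ can be arbitrarily large, $R(\Gamma)$ is dense. ∎

## 5. A transfer onto the invariant characters

The characteristic idempotent of $\mathcal E_i$ [R, Proposition 4.9] acts on class functions on $G_i$ by an operator
$$\omega_i(f)=\sum_{Q\le G_i}\ \sum_{\varphi\in\operatorname{Hom}_{\mathcal E_i}(Q,G_i)}c_{Q,\varphi}\operatorname{Ind}_Q^{G_i}(f\circ\varphi),$$
where $c_{Q,\varphi}\in\mathbb Z_p$ and $\sum c_{Q,\varphi}[G_i:Q]=1$. This operator is idempotent and its values are $\mathcal E_i$-invariant.

By the projection formula, $\omega_i$ is linear over the $\mathcal E_i$-invariant functions. Hence $\omega_i(1)=\omega_i(\omega_i(1))=\omega_i(1)^2$. This is an idempotent of dimension one in the local ring $R(G_i)\otimes\mathbb Z_p$, so $\omega_i(1)=1$.

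Let $f$ be a class function on $G$ with values in $\mathbb Q_p(\mu_{p^\infty})$, and let $C\le G_i$. By the Mackey formula, $\omega_i(f|_{G_i})|_C$ is a $\mathbb Z_p$-combination of the functions $\operatorname{Ind}_Q^C(f\circ\varphi)$, where $Q\le C$ and $\varphi\in\operatorname{Rep}_{\mathcal E}(Q,G)$. The coefficients are independent of $f$. The index set is finite and independent of $i$.

There are countably many finite subgroups $C$. So we can pass to a subsequence of the indices $i$ along which all these coefficients converge. The pointwise limit $\omega(f)=\lim_i\omega_i(f|_{G_i})$ then exists, and for each finite $C\le G$,
$$\omega(f)|_C=\sum_{Q\le C}\ \sum_{\varphi\in\operatorname{Rep}_{\mathcal E}(Q,G)}c^C_{Q,\varphi}\operatorname{Ind}_Q^C(f\circ\varphi),\qquad c^C_{Q,\varphi}\in\mathbb Z_p.\tag{4}$$
By (4), $\omega$ maps $\widehat R(G)$ continuously to itself. The properties of the $\omega_i$ pass to the limit, so
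$$\omega\colon\widehat R(G)\to\widehat M$$
is a continuous $\widehat M$-linear retraction. (Finite transfers are also the source of the cochain transfer in [BCHV].)

**Proposition 5.** $\omega(R(G))\subseteq M\otimes\mathbb Z_p$.

*Proof.* Let $\chi$ be a character of degree $d$, and put $y=\omega(\chi)$. Define the *length* of a function on a finite abelian group to be its number of nonzero Fourier coefficients. Length does not increase under restriction and is unchanged by inflation. It equals the dimension of the span of the translates of the function.

Fix $x\in G$, of order $q$, and define $h_x(u)=y(xu)$ for $u\in G^0$. Let $D$ be the image of the norm homomorphism
$$G^0\to G^0,\qquad v\mapsto\prod_{a=0}^{q-1}x^avx^{-a}.$$
It is divisible and centralizes $x$.

*Step 1: $h_x$ has length at most $bd$ on each $D[p^j]$.* Put $C_j=\langle x\rangle D[p^j]$. Apply (4) to the abelian group $C=C_{j+N}$, and evaluate at $xu$ with $u\in D[p^j]$. The term indexed by $(Q,\varphi)$ is
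$$c^C_{Q,\varphi}\,[C:Q]\,\chi(\varphi(xu))$$
if $xu\in Q$, and is zero otherwise.

If $[C:Q]>p^N$, this term has absolute value less than $p^{-N}$. If $[C:Q]\le p^N$, then $Q$ contains all $p^N$-th powers in $C$, and hence contains $D[p^j]$. In that case $xu\in Q$ exactly when $C_j\le Q$, a condition independent of $u$.

So on $D[p^j]$, the function $h_x$ is within $p^{-N}$ of the $\mathbb Z_p$-span of the functions
$$u\mapsto\chi(\varphi(xu)),\qquad\varphi\in\operatorname{Rep}_{\mathcal E}(C_j,G).$$
This span is compact and independent of $N$, so it contains $h_x|_{D[p^j]}$. By Lemma 1 there are at most $b$ such functions. Each has length at most $d$, because $\chi\circ\varphi$ is a sum of $d$ linear characters of $C_j$.

*Step 2: the right translates of $y$ span a finite-dimensional space.* For $u,v\in G^0$ we have
$$v^{-1}(xu)v=x\,(x^{-1}v^{-1}xv)\,u.$$
Hence $h_x$ factors through $G^0/[x,G^0]$. The norm of $v$ is congruent to $v^q$ in this quotient, so $D$ maps onto it. By Step 1, $h_x$ has length at most $bd$ on every finite subgroup of $G^0$.

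Any finite linearly independent family of translates of $h_x$ stays independent on a sufficiently large finite subgroup. Thus the translates of $h_x$ span a space of dimension at most $bd$. Let $x$ run through coset representatives of $G^0$. The right $G^0$-translates of $y$ then span a space of dimension at most $[G:G^0]bd$. So its right $G$-translates span a complex representation $Y$ of dimension at most $[G:G^0]^2bd$.

*Step 3: conclusion.* Let $\xi_1,\dots,\xi_s$ be the distinct irreducible characters occurring in $Y$. For large $i$ they remain irreducible and distinct on $G_i$. An irreducible character with nonzero coefficient in $y|_{G_i}$ occurs in the span of the right translates of $y|_{G_i}$, which is a subquotient of $Y|_{G_i}$. Therefore
$$y|_{G_i}=\sum_t a_t\,\xi_t|_{G_i},\qquad a_t\in\mathbb Z_p.$$
By linear independence, the $a_t$ do not depend on $i$. Hence $y=\sum a_t\xi_t$.

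The invariance conditions $y\circ\varphi=y|_Q$ are homogeneous linear equations in $a_1,\dots,a_s$ with integer coefficients. Their $\mathbb Z_p$-solutions are spanned by their integer solutions. So $y\in M\otimes\mathbb Z_p$. ∎

**Theorem 6.** *For every $\varepsilon\in A^*$, inclusion induces a topological isomorphism $(M_\varepsilon)^\wedge_{\mathfrak m}\cong\widehat M_\varepsilon$.*

*Proof.* Since $R(G)$ is dense in $\widehat R(G)$ and $\omega$ is a continuous retraction, $\omega(R(G))$ is dense in $\widehat M$. By Proposition 5, $M\otimes\mathbb Z_p$ is dense in $\widehat M$, and hence so is $M$.

If $x\in M\cap\mathfrak m^kR(G)$, then $x=\omega(x)\in\mathfrak m^k(M\otimes\mathbb Z_p)$. So $x$ vanishes in $(M/\mathfrak m^kM)\otimes\mathbb Z_p$. This group equals $M/\mathfrak m^kM$, since $p^k\in\mathfrak m^k$. Thus
$$M\cap\mathfrak m^kR(G)=\mathfrak m^kM.$$
By Proposition 4, the subspace topology on $M$ is the $\mathfrak m$-adic topology. Since $\widehat M$ is complete, $M^\wedge_{\mathfrak m}=\widehat M$. Now take isotypic summands. ∎

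## 6. Proof of Theorem A

In this proof, $K$ denotes p-adic K-theory and $KU_p$ its spectrum.

**Part 1.** By (F2) and the Serre spectral sequence, $\operatorname{hocolim}\tilde X_i\to\tilde X$ is a mod p homology equivalence. It therefore induces an isomorphism on $K^*$.

By (F3) and (F4), $K^1(\tilde X_i)=0$ and $K^0(\tilde X_i)$ is the $\mathcal E_i$-invariant part of $R(G_i)\otimes\mathbb Z_p$. These groups are compact, so the $\lim^1$ terms in the Milnor sequence vanish. Hence
$$K^1(\tilde X)=0,\qquad K^0(\tilde X)=\widehat M\ \subseteq\ \widehat R(G)=K^0(BG).\tag{5}$$

In particular, every element of $M$ comes from $K^0(\tilde X)$, so it is invariant under all fusion maps. Conversely, every morphism of $\mathcal E$ is a fusion map. Writing $\iota\in A^*$ for the inclusion $A\subset U(1)$, we obtain
$${}^\alpha R(\mathcal F)=M_\iota.$$

We now separate the twists in (5). Let $Y\to K(A,2)$ be any map, with homotopy fibre $\tilde Y$. A character $\varepsilon\in A^*$ determines a twist
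$$\tau_\varepsilon\colon Y\to B^2A\to B^2U(1)=K(\mathbb Z,3),$$
whose pullback to $\tilde Y$ is canonically trivial. We use the sign convention in which $\varepsilon$-isotypic representations give $\tau_\varepsilon$-twisted bundles. Pullback defines a natural map
$$\bigoplus_{\varepsilon\in A^*}{}^{\tau_\varepsilon}K^*(Y)\longrightarrow K^*(\tilde Y).\tag{6}$$

If $Y$ is a point, then $\tilde Y=BA$, and (6) takes the generators to the line bundles $L_\varepsilon$. By (F4) it is an isomorphism. At the level of spectra, both sides of (6) take homotopy colimits of spaces over $K(A,2)$ to homotopy limits. Every such space is a homotopy colimit of points. So (6) is always an isomorphism.

The action $BA\times\tilde Y\to\tilde Y$ changes the trivialization of $\tau_\varepsilon$ by $L_\varepsilon$. Thus an element $z$ in the image of the $\varepsilon$-summand pulls back under this action to $L_\varepsilon\times z$. On $BG_i$, this says that $z(ag)=\varepsilon(a)z(g)$.

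For $Y=X$, the $\varepsilon$-summand therefore maps into $\widehat M_\varepsilon$. It maps onto $\widehat M_\varepsilon$ because (6) is an isomorphism. The same holds for $Y=BS$, with $\widehat R(G)$ in place of $\widehat M$. Since $\tau=\tau_\iota$, we get
$${}^\tau K^1(X)=0,\qquad{}^\tau K^0(X)=\widehat M_\iota\ \subseteq\ \widehat R(G)_\iota={}^\tau K^0(BS).$$
The twisted bundle associated with a representation corresponds to its character. All these identifications respect products with untwisted classes. Theorem 6 now gives Part 1.

**Part 2.** Let $N$ be one of the modules $M_\varepsilon$ or $R(\Gamma)$. By Theorem 6 and Proposition 4, each $N/\mathfrak m^kN$ is finite. In particular, $\mathfrak m/\mathfrak m^2$ is finite.

Choose elements of $\mathfrak m$ that span $\mathfrak m/\mathfrak m^2$. They define a continuous homomorphism
$$\mathbb Z_p[[z_1,\dots,z_s]]\to R(\mathcal F)^\wedge_{\mathfrak m}.$$
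It is onto each quotient $R(\mathcal F)/\mathfrak m^k$, and its source is compact, so it is surjective. Thus $K^0(X)$ is a complete Noetherian local ring. By the same argument, lifts of generators of $N/\mathfrak mN$ generate $N^\wedge_{\mathfrak m}$ over $K^0(X)$.

To compute the dimension, take $A$ trivial. Choose coset representatives $x$ for $S/T$, including $1$. Let $\Gamma_x=\langle x\rangle D$, with $D$ as in Proposition 5. This group is abelian, and $\Gamma_1=T$. Step 2 of that proof shows that every element of $xT$ is conjugate into $\Gamma_x$. Hence
$$K^0(X)\to\prod_x\widehat R(\Gamma_x)$$
is injective. It is a finite ring extension by the preceding paragraph.

If $\Gamma\cong(\mathbb Z/p^\infty)^s\times F$ with $F$ finite abelian, then $\widehat R(\Gamma)\cong\mathbb Z_p[[t_1,\dots,t_s]][F^*]$, which has dimension $s+1$. The largest $s$ that occurs is $r$. So $\dim K^0(X)=r+1$.

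**Part 3.** The simply connected cover of $BGL_1(KU_p)$ is p-complete. So the twisting map $K(\mathbb Z,3)\to BGL_1(KU_p)$ factors through $K(\mathbb Z_p,3)$, and a twist depends only on its class in $H^3(X;\mathbb Z_p)$.

By (F2), (F4) and the Milnor sequence, this group embeds in $H^3(BS;\mathbb Z_p)$. Since $H^3(BT;\mathbb Z_p)=0$, the transfer shows that it is annihilated by $p^n=[S:T]$. Every element is therefore the Bockstein of a class in $H^2(X;\mathbb Z/p^n)$. ∎

**Remark 7 (recovering the theorem of [BC]).** Suppose $S$ is finite, and put $N={}^\alpha R(\mathcal F)$. Write $N=\mathbb Zv\oplus N_0$, where $N_0$ is the kernel of the dimension map and $\dim v>0$. Since $\operatorname{Ind}_A^G\iota\in N$ has dimension $|S|$, the number $\dim v$ is a power of $p$.

The reduced integral homology groups of $X$ are finite p-groups, so integral and p-adic twisted K-theory agree relative to a point. Hence integral ${}^\tau K^0(X)$ is the subgroup of elements of integer dimension in $N^\wedge_{\mathfrak m}=N\otimes\mathbb Z_p$. This subgroup is $\mathbb Zv\oplus(N_0\otimes\mathbb Z_p)$.

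The element $|S|-\operatorname{reg}_S\in I$ acts on $N_0$ as multiplication by $|S|$, so $|S|^kN_0\subseteq I^kN$. Also $I^kN\subseteq p^jN_0$ for $k$ large relative to $j$. The subgroup above is therefore $N^\wedge_I$, as asserted in [BC].

**Remark 8 (the ideal $I$ does not suffice).** Take $S=\mathbb Z/p^\infty$ with trivial fusion. Then $R(\mathcal F)\otimes\mathbb Z_p$ is the group ring over $\mathbb Z_p$ of the abstract group $\mathbb Z_p$. It maps to $K^0(X;\mathbb Z_p)=\mathbb Z_p[[t]]$ by $[a]\mapsto(1+t)^a$. In its $I$-adic completion, the element
$$[a]-\sum_{j\ge0}\binom aj([1]-1)^j$$
maps to zero. Its class in $I/I^2\otimes\mathbb Z_p=\mathbb Z_p\otimes_{\mathbb Z}\mathbb Z_p$ is $a\otimes1-1\otimes a$, which is nonzero for $a\notin\mathbb Q$. So the $I$-adic completion map is not an isomorphism, even with p-adic coefficients.

## 7. Proof of Theorem B

Passing to multiples of a representation to remove obstructions is a familiar idea [LO, CL, CC]. The difficulty in positive rank is that the usual obstruction groups have $\mathbb Z_p$ coefficients, so the obstructions are not visibly torsion. We make them torsion by working over $\mathbb k=\overline{\mathbb F}_\ell$, for a prime $\ell\ne p$.

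We need three more published results.

**(F5)** [BLO2, Propositions 4.5 and 4.6, and §5]. Let $\mathcal O$ be a skeleton of the orbit category of $\mathcal F$ on the centric subgroups of the form $P^\bullet$. It is a finite category. There is a functor $\tilde B$ from $\mathcal O$ to spaces that lifts $P\mapsto BP$ and satisfies $\operatorname{hocolim}\tilde B\simeq|\mathcal L|$. There is an integer $c$ such that $\lim^j_{\mathcal O}$ vanishes for $j>c$ on all contravariant functors to $\mathbb Z_{(p)}$-modules.

**(F6)** [FM]. There are mod p equivalences $BGL_N(\mathbb k)\to BU(N)^\wedge_p$. On diagonal matrices of p-power order, they are induced by a fixed isomorphism $\mu_{p^\infty}(\mathbb k)\cong\mu_{p^\infty}(\mathbb C)$.

**(F7)** [W; Bo]. Let $Z$ be a contravariant functor from $\mathcal O$ to connected simple spaces, and let $\operatorname{Tot}_jZ$ be the Bousfield–Kan tower for $\operatorname{holim}Z$. Then $\operatorname{Tot}_1Z$ is nonempty. For $j\ge1$, a point $z\in\operatorname{Tot}_jZ$ has a natural obstruction class $o(z)\in\lim^{j+1}\pi_jZ$. If $o(z)=0$, then the image of $z$ in $\operatorname{Tot}_{j-1}Z$ lifts to $\operatorname{Tot}_{j+1}Z$.

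*Step 1: change of field.* For each $i$, there is a representation $S_i\to GL_d(\mathbb k)$ with Brauer character $\chi_\rho|_{S_i}$, unique up to conjugacy. Conjugating successively, we obtain $\bar\rho\colon S\to GL_d(\mathbb k)$. As in Section 2, representations of subgroups of $S$ over $\mathbb k$ are semisimple and determined by their Brauer characters. So $\bar\rho$ is $\mathcal F$-invariant.

The components
$$Y_m(P)=\operatorname{Map}\big(\tilde B(P),BGL_{md}(\mathbb k)\big)_{\bar\rho^{\oplus m}|_P}$$
therefore form a diagram on $\mathcal O^{\rm op}$. Each $Y_m(P)$ is the classifying space of the centralizer $\Gamma$ of the representation. This centralizer is a finite product of groups $GL_a(\mathbb k)$.

Let $\Phi$ be Bousfield localization with respect to $H_*(-;\mathbb Z_{(p)})$. It preserves finite products up to natural equivalence. Put $Z_m=\Phi Y_m$.

*Step 2: each $Z_m(P)$ is connected and simple, with p-torsion homotopy groups.* The commutator subgroup of $\Gamma$ is a product of groups $SL_a(\mathbb k)$, and is perfect. Form the plus construction $B\Gamma^+$.

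Since $\mathbb k$ is algebraically closed, the centre $C$ of $\Gamma$ maps onto $\Gamma^{\rm ab}=\pi_1B\Gamma^+$. Multiplication induces a map $BC\times B\Gamma^+\to B\Gamma^+$ that is homotopic to the identity on the second factor. Hence $B\Gamma^+$ is simple.

It is also rationally acyclic, because $\Gamma$ is locally finite. So its homotopy groups are torsion. The claim follows, since $Z_m(P)\simeq(B\Gamma^+)_{(p)}$.

*Step 3: removing the obstructions.* Diagonal and block sum give maps of diagrams
$$Y_m\to(Y_m)^q\to Y_{qm},$$
and hence a map $\delta_q\colon Z_m\to Z_{qm}$. Block sum induces a natural transformation $(\pi_jZ_m)^q\to\pi_jZ_{qm}$. Its $q$ components are equal. Indeed, permuting the blocks changes block sum by an inner automorphism, hence objectwise by a homotopy, and the spaces involved are simple. If $s$ denotes the common component, then
$$(\delta_q)_*=q\,s\colon\pi_jZ_m\to\pi_jZ_{qm}.$$

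Suppose $z\in\operatorname{Tot}_jZ_m$ with $j\ge1$. Since $\mathcal O$ is finite, Step 2 shows that the cochain groups computing $\lim^*\pi_jZ_m$ are p-torsion. So $q\,o(z)=0$ for some power $q$ of $p$. By naturality,
$$o(\delta_qz)=s_*(q\,o(z))=0.$$
Thus $\operatorname{Tot}_{j+1}Z_{qm}$ is nonempty.

Starting from $\operatorname{Tot}_1Z_1$, finitely many such steps give a power $m$ of $p$ with $\operatorname{Tot}_{c+1}Z_m$ nonempty. All further obstruction groups vanish by (F5). Therefore $\operatorname{holim}Z_m$ is nonempty.

*Step 4: the map.* By (F6) there is a map of diagrams
$$Y_m\to\operatorname{Map}\big(\tilde B(-),BU(md)^\wedge_p\big).$$
The spaces in the target are $\Phi$-local, so the map factors through $Z_m$ in the homotopy category of diagrams. A point of $\operatorname{holim}Z_m$ thus gives a map $|\mathcal L|\to BU(md)^\wedge_p$, and hence a map
$$f\colon X\to BU(md)^\wedge_p.$$
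Its restriction to $BS$ is the composite of $B(\bar\rho^{\oplus m})$ with the map in (F6).

By [BLO2, Theorem 6.3(a)], applied to the p-local compact group of $U(md)$, this restriction is homotopic to $B\rho'$ for a unitary representation $\rho'$ of $S$. On each finite cyclic subgroup, $\bar\rho$ is diagonalizable. So (F6) and the same theorem show that $\rho'$ and $\rho^{\oplus m}$ are isomorphic on that subgroup. Their characters therefore agree on $S$, and $\rho'\cong\rho^{\oplus m}$. This proves the first assertion.

Finally, $S$ has a faithful representation, obtained by inducing a nonzero faithful representation of $T$. By Proposition 3 it has a faithful $\mathcal F$-invariant representation $\rho$, as was first shown in [CC]. By [CC, §2], a map $X\to BU(N)^\wedge_p$ whose restriction to $BS$ comes from a faithful representation is a homotopy monomorphism. ∎
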